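\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\K}{\mathcal K}
\newcommand{\Rop}{\mathcal R}
\newcommand{\tr}{\operatorname{tr}}

\title{How Much of the Fuzzball Is Geometry?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the two-charge fuzzball geometries whose curvature nowhere exceeds a given value $\K$. For every angular momentum $0\le J<N=N_1N_5$, their entropy is of order $\min(\sqrt{N-J},\sqrt{N\ell_6^2\K})$, where $\ell_6$ is the six-dimensional Planck length. The upper bound follows from exact curvature identities that hold for an arbitrary profile, and the lower bound from an explicit family of solutions. In the classical limit, weakly curved geometries therefore have entropy $N^{1/4}$ rather than $N^{1/2}$. We also find that the window near maximal $J$ in which typical states are weakly curved is parametrically narrower than previously estimated.
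\end{abstract}

\tableofcontents

\section{Introduction}

The fuzzball program seeks to resolve the information paradox by replacing the horizon with structure that depends on the microstate~\cite{Mathur}. Its best understood example is the D1-D5 system. There a generic closed curve defines a smooth solution~\cite{LM,LMM,KST}, and quantizing these solutions gives an entropy of order $\sqrt N$, with $N=N_1N_5$~\cite{Rychkov,KR}. But a smooth solution may be strongly curved, and the quantization takes no account of this.

Chen, Michel, Polchinski and Puhm~\cite{CMPP}, building on Ref.~\cite{MS}, compared the size of a typical fuzzball with the radii at which the naive geometry fails. They concluded that at $J=0$ the smooth D1-D5 solutions do not describe typical states. For $\epsilon\equiv1-J/N\ll1$ they estimated that typical states are weakly curved when $\epsilon\ll g_6$, where $g_6$ is the six-dimensional string coupling.

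Later work has sharpened the picture of typical states. In the ensemble-averaged geometry~\cite{ABM} the Kaluza-Klein circle shrinks to the Planck scale~\cite{RS}, and the solution is better viewed as a fivebrane star in a $T$-dual frame~\cite{MZ}. An instability is expected to drive smooth solutions toward such states~\cite{MMP}. These results do not say how many weakly curved solutions there are. Ref.~\cite{KST} argued that they should not span the Hilbert space, and Ref.~\cite{MathurPS} counted sub-ensembles of restricted profiles, but to our knowledge a count at bounded curvature has not been made. In particular, atypical but weakly curved solutions might still have carried a fixed fraction of the entropy.

In this paper we make this count for all $J$. Let $S(J,\K)$ be the entropy of the smooth solutions whose six-dimensional curvature is everywhere at most $\K$; both terms are defined below. We set $\alpha'=1$, so that $\ell_6^2\equiv g_6$, and write $\gamma=g_6\K$ for the curvature bound in Planck units. Our main result is
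\be
c\sqrt{N\min(\epsilon,\gamma)}-C\ \le\ S(J,\K)\ \le\ C\sqrt{N\min(\epsilon,\gamma)}+\log(4N+1)\,. \label{main}
\ee
Throughout, $c$ and $C$ are positive numerical constants, which may change from line to line. The upper bound holds for all values of the parameters. The lower bound holds in the decoupling limit for $\gamma\ge C/\sqrt N$, that is, once $\K$ exceeds a fixed multiple of the AdS curvature. For comparison, the microscopic entropy is $2\pi\sqrt{2\epsilon N}$.

In \S~\ref{sec:core} we go to the curve on which the geometry caps off, and show that the curvature there controls the second derivative of the profile. No typicality or small-amplitude approximation is needed. In \S~\ref{sec:count} we turn this into a bound on the number of quantum states, and construct solutions that attain it. In \S~\ref{sec:ring} we return to typical states near maximal $J$. To leading order in $\epsilon$ their curvature is of order $\epsilon^{3/4}/g_6$, so the window of Ref.~\cite{CMPP} shrinks to $\epsilon\ll g_6^{4/3}$. In \S~\ref{sec:disc} we discuss what remains open.

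\section{The core}\label{sec:core}

\subsection{General geometries}\label{sec:geom}

We follow the conventions of Ref.~\cite{CMPP}. The circle $y\cong y+2\pi$ has asymptotic radius $R$, the $T^4$ has volume $(2\pi)^4V$, and $Q_1=gN_1/V$, $Q_5=gN_5$, $g_6=g/\sqrt V$. A solution is specified by a closed curve $X(v)=(F(v),G(v))$ of period $L=2\pi Q_5/R$. Here $F\in\mathbb R^4$ is the transverse profile and $G\in\mathbb R^4$ describes the internal oscillations. The six-dimensional Einstein metric is~\cite{LM,LMM,KST}
\be
ds_6^2=H^{-1}\left[-(dt+A)^2+(R\,dy+B)^2\right]+H\,dx_4^2\,,\qquad H^2=H_1H_5-|\mathcal A|^2\,, \label{metric}
\ee
with $dB=\star_4dA$ and
\be
(H_1,H_5,\mathcal A,A)=(1,1,0,0)+\frac R{2\pi}\int_0^L\frac{(|\dot X|^2,\,1,\,\dot G,\,\dot F)\,dv}{|x-F(v)|^2}\,. \label{harm}
\ee
For $G=0$ this is also the string metric. In the decoupling limit the 1's are dropped. Let $\sigma=2\pi v/L$, with a prime for $d/d\sigma$ and a bar for the average over $\sigma$. The charges are
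\be
\overline{|X'|^2}=\mu^2N\,,\qquad \overline{F_1F_2'-F_2F_1'}=\mu^2J\,,\qquad \mu=g_6/R\,. \label{charges}
\ee

We will use two known properties of these solutions. First, they are smooth when $F$ is embedded and $u\equiv|\dot F|$ does not vanish~\cite{LMM,KST}, and we consider only this case. Let $s$ be arc length along $F$, and write $x=F(s)+\vec x_\perp$ with $\vec x_\perp$ normal to the curve. Near the curve the $y$ circle is fibered as in a unit KK monopole. Smooth coordinates are $(t,s,Y)$ with $Y\in\mathbb C^2$, where $\vec x_\perp$ is the Hopf image of $Y$, $x_\perp=|Y|^2/2R$, and $\partial_y$ rotates the phase of $Y$. We call the surface $Y=0$ the \emph{core}.

Second, the active scalars take values in a hyperbolic space of unit radius. Regard $Z=(H_1,H_5,\mathcal A)$ as a Lorentzian vector with $Z\cdot Z=H^2$. The scalars form the unit vector $U=Z/H$, whose upper half space coordinates are $(H/H_5,\mathcal A/H_5)$. The other matter fields are three-form field strengths, which obey the null energy condition. For any null vector $k$, Einstein's equation then gives
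\be
R_{\mu\nu}k^\mu k^\nu\ge|k^\mu\partial_\mu U|^2\,, \label{nec}
\ee
where the norm is the hyperbolic one. For $G=0$ the right side is $(k\cdot\partial\Phi)^2$.

On the core $U$ takes the value $U(s)=u^{-1}(|\dot X|^2,1,\dot G)$, and (\ref{harm}) reads
\be
Z=Z_\infty+\frac R{2\pi}\oint\frac{U(s)\,ds}{|x-F(s)|^2}\,,\qquad A=\frac R{2\pi}\oint\frac{\partial_sF\,ds}{|x-F(s)|^2}\,. \label{Z}
\ee
The half space coordinates of $U(s)$ are $(u,\dot G)$, so $|\partial_sU|^2=(\dot u^2+|\ddot G|^2)/u^4$. With $\vec\kappa=\partial_s^2F$ we also have $|\ddot F|^2=\dot u^2+u^4\kappa^2$. Together these give
\be
|X''|=|F'|^2\sqrt{\kappa^2+|\partial_sU|^2}\,. \label{accel}
\ee

In Lorentzian signature a single invariant such as the Kretschmann scalar can be small through cancellation. We therefore view the Riemann tensor as an operator on bivectors, $(\Rop\omega)^{\mu\nu}=\frac12R^{\mu\nu}{}_{\rho\sigma}\omega^{\rho\sigma}$. We say that the \emph{curvature is at most} $\K$ if all its eigenvalues have modulus at most $\K$. Up to a constant, this is the statement that $|\tr\Rop^n|^{1/n}\lesssim\K$ for $n\le15$. We now show that it bounds both terms under the root in (\ref{accel}).

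\subsection{Across the core}

We need the harmonic functions to one order beyond the monopole singularity. For smooth $f$, as $x_\perp\to0$,
\be
\oint\frac{f(\tilde s)\,d\tilde s}{|x-F(\tilde s)|^2}=\frac{\pi f(s)}{x_\perp}\Big(1+\frac12\vec\kappa\cdot\vec x_\perp\Big)+{\rm f.p.}\!\oint\frac{f(\tilde s)\,d\tilde s}{|F(s)-F(\tilde s)|^2}+o(1)\,. \label{expand}
\ee
The finite part is defined by omitting $|\tilde s-s|<\tau_0$, subtracting $2f(s)/\tau_0$, and taking $\tau_0\to0$. To derive this, set $\tilde s=s+\tau$. The denominator is $x_\perp^2+(1-\vec\kappa\cdot\vec x_\perp)\tau^2+O(x_\perp\tau^3,\tau^4)$. For $|\tau|<\tau_0$, dropping the remainder and replacing $f$ by its linear approximation changes the integrand by a bounded amount. What is left integrates to $\pi f/(x_\perp\sqrt{1-\vec\kappa\cdot\vec x_\perp})-2f/\tau_0+o(1)$. Now take $x_\perp\to0$ and then $\tau_0\to0$.

Applying this to (\ref{Z}), with $\hat x=\vec x_\perp/x_\perp$, we find $H=R/2x_\perp+h+o(1)$, where
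\be
h=\frac R4\,\vec\kappa\cdot\hat x+\frac R{2\pi}\,{\rm f.p.}\!\oint\frac{U(s)\cdot U(\tilde s)\,d\tilde s}{|F(s)-F(\tilde s)|^2}+U(s)\cdot Z_\infty\,.
\ee
Since $1/H=-|\partial_t|^2$ is a smooth function of $(s,Y)$, its expansion may be differentiated.

The curvature can be read off from the proper radius $R_y=R/\sqrt H$ of the circle. Follow a geodesic that leaves the core in the unit normal direction $n\in\mathbb C^2$, with proper distance $\rho$. Along it $\partial_y$ is a Jacobi field, vanishing initially and with initial derivative $in$. Hence $R_y=\rho-\frac16\Sigma\rho^3+\dots$, where $\Sigma$ is the sectional curvature of the plane $(n,in)$, and
\be
|\nabla R_y|^2=1-\Sigma\rho^2+\dots\,.
\ee
On the other hand $g^{ij}=\delta^{ij}/H$, so in terms of the flat gradient
\be
|\nabla R_y|^2=\big|\partial_i(R/2H)\big|^2=1-8hx_\perp/R+\dots\,.
\ee
With $\rho^2\approx2Rx_\perp$ this gives $\Sigma=4h/R^2$, or
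\be
\Sigma(s,\hat x)=\frac{\vec\kappa\cdot\hat x}{R}+\frac2{\pi R}\,{\rm f.p.}\!\oint\frac{U(s)\cdot U(\tilde s)\,d\tilde s}{|F(s)-F(\tilde s)|^2}+\frac{4\,U(s)\cdot Z_\infty}{R^2}\,. \label{sec}
\ee
This is exact, for every smooth profile.\footnote{For constant $U$, the integral of the middle term along the curve is $2(E-4)/\pi R$, where $E$ is the M\"obius knot energy of $F$~\cite{OHara,FHW}.} As a check, take the circle of radius $\sqrt{Q_1Q_5}/R$ in the decoupling limit. The finite part vanishes, and $\Sigma$ ranges between $\pm1/\sqrt{Q_1Q_5}$, the curvatures of $S^3$ and $AdS_3$.

Only the first term of (\ref{sec}) depends on direction. Thus
\be
\max_{\hat x}\Sigma-\min_{\hat x}\Sigma=2\kappa/R\,, \label{spread}
\ee
however the rest of the curve is arranged.

\subsection{Along the core}\label{sec:along}

Now consider the Killing vector $l=\partial_t$. By (\ref{Z}) and (\ref{expand}), $A_i/H=\partial_sF_i+O(x_\perp)$, so the dual one-form is
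\be
l^\flat=-H^{-1}(dt+A)=-ds-H^{-1}dt+O(x_\perp)\,dx^i\,. \label{lflat}
\ee
On the core $l$ is null. Let $k$ be the other null tangent to the core, with $k\cdot l=-1$. Then $k^\mu\partial_\mu s=1$. We use $a,b$ for orthonormal directions normal to the core.

By (\ref{lflat}), $l^\flat+ds$ vanishes to second order in $Y$. So $dl^\flat=0$ on the core, and by Killing's equation $\nabla l=0$ there. The second derivative of a Killing vector is its contraction with the Riemann tensor. Differentiating $\nabla l=0$ along $k$, and taking the normal Hessian of $|l|^2=-\rho^2/R^2+\dots$, we obtain
\be
R_{\mu\nu kl}=0\,,\qquad R_{lalb}=-\tfrac12\nabla_a\nabla_b|l|^2=\delta_{ab}/R^2\,. \label{tidal}
\ee
The isometry $Y\to-Y$ removes all components with an odd number of normal indices. It follows that $\Rop$ annihilates $k\wedge l$, and splits into a block on normal bivectors and a block on mixed ones.

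The normal block is a real symmetric matrix, and $\Sigma$ is its expectation value in a unit vector. Therefore $|\Sigma|\le\K$, and (\ref{spread}) gives
\be
\kappa\le R\K\,. \label{kappa}
\ee
In the basis $(k\wedge e_a,\,l\wedge e_a)$, the mixed block is the $8\times8$ matrix
\be
\Rop_{\rm mix}=-\begin{pmatrix}P&R^{-2}\mathbf 1\\ T&P\end{pmatrix},\qquad P_{ab}=R_{kalb}\,,\quad T_{ab}=R_{kakb}\,. \label{mix}
\ee
The matrix $P$ is symmetric, by the Bianchi identity and $R_{abkl}=0$. The trace of $T$ is $R_{\mu\nu}k^\mu k^\nu$. Using (\ref{nec}),
\be
8\K^2\ \ge\ \tr\Rop_{\rm mix}^2\ =\ 2\tr P^2+\frac{2\tr T}{R^2}\ \ge\ \frac{2|\partial_sU|^2}{R^2}\,.
\ee
Thus $|\partial_sU|\le2R\K$. Inserting this and (\ref{kappa}) into (\ref{accel}) gives $|X''|\le\sqrt5\,R\K|F'|^2$. We average over $\sigma$ and use (\ref{charges}):
\be
\overline{|X''|}\ \le\ \sqrt5\,\mu\,\gamma N\,. \label{key}
\ee
Every smooth solution with curvature at most $\K$ obeys this inequality, and it is all that we need for the upper bound.

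\section{The count}\label{sec:count}

\subsection{What is being counted}

Expand
\be
X=\mu\sum_{m\ge1}\frac{\alpha_m}{\sqrt{2m}}\,e^{im\sigma}+{\rm c.c.}\,,\qquad \sum_mm|\alpha_m|^2=N\,.
\ee
On quantization the eight components of each $\alpha_m$ become unit-normalized oscillators~\cite{Rychkov,KR}, and a geometry corresponds to the coherent state $|X\rangle$ with these amplitudes~\cite{ST,KST}.

Coherent states are overcomplete, so the linear span of a family is not a useful measure of its size. Consider all smooth profiles with charges $N,J$ and curvature everywhere at most $\K$. We define $e^{S(J,\K)}$ to be the smallest rank of a projector $\Pi$ such that
\be
\langle X|\Pi|X\rangle\ge\tfrac12 \label{def}
\ee
for every one of them. Any other fixed fraction would give the same scaling.

One part of (\ref{main}) is immediate. The commuting operators $\hat N$ and $\hat N-\hat J$ are non-negative, with means $N$ and $\epsilon N$. By Markov's inequality, the projector onto $\hat N\le4N$, $\hat N-\hat J\le4\epsilon N$ satisfies (\ref{def}). One oscillator contributes nothing to $\hat N-\hat J$, and at most eight contribute any given positive integer. The rank is therefore at most $(4N+1)e^{C\sqrt{\epsilon N}}$.

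\subsection{A close shave}\label{sec:upper}

The dependence on $\K$ is easy to guess. A curve obeying (\ref{kappa}) must run for a distance $\sqrt{\mu/R\K}$ before it can bend away from its tangent by the quantum length $\mu$. Its total length is at most $2\pi\mu\sqrt N$, so it has of order $\sqrt{\gamma N}$ independent segments. To prove this we use localized wave packets, since (\ref{key}) allows $X''$ to be distributed very unevenly in $\sigma$. The decomposition is a standard one in harmonic analysis~\cite{FJ}, and the count is a quantum analog of the metric entropy estimates of Ref.~\cite{BS}.

Let $W(x)=\cos(\frac\pi2\log_2x)$ for $\frac12\le x\le2$, and zero otherwise. For $M=1,2,4,\dots$ and $j=1,\dots,2M$, define
\be
\tilde\alpha_{Mj}=\frac1{\sqrt{2M}}\sum_mW(m/M)\,e^{i\pi mj/M}\alpha_m\,.
\ee
Fewer than $2M$ consecutive harmonics enter at scale $M$, and $\sum_MW(m/M)^2=1$. Hence $\sum|\tilde\alpha_{Mj}|^2=\sum|\alpha_m|^2$. This isometry induces an isometry $\mathsf V$ into a larger Fock space, with eight independent oscillators for each $(M,j)$. It takes $|X\rangle$ to the coherent state with amplitudes $\tilde\alpha$.

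In terms of the profile,
\be
\tilde\alpha_{Mj}=-\frac1{\mu M^2}\oint\frac{d\sigma}{2\pi}\,X''(\sigma)\,\Gamma_M\Big(\frac{\pi j}M-\sigma\Big)\,,\qquad \Gamma_M(\theta)=\sum_m\chi(m/M)e^{im\theta}\,,
\ee
where $\chi(x)=x^{-3/2}W(x)$. This function is continuous and its derivative has bounded variation. Summing by parts twice gives $|\Gamma_M(\theta)|\le CM/(1+M^2\theta^2)$ for $|\theta|\le\pi$. So $\sum_j|\Gamma_M(\pi j/M-\sigma)|\le CM$, and (\ref{key}) implies
\be
\sum_j|\tilde\alpha_{Mj}|\le C\gamma N/M\,. \label{l1}
\ee
From here on, sums over $j$ include the eight polarizations.

Next we need a fact about a single oscillator. In a coherent state of amplitude $\alpha$, the occupation number $n$ satisfies
\be
\log\langle e^{b\sqrt n}\rangle\le|\alpha|(e^b-1)\,,\qquad b\ge0\,. \label{poisson}
\ee
Recall that $\log\langle e^{bn}\rangle=|\alpha|^2(e^b-1)$. For $|\alpha|\le1$ the claim follows from $\sqrt n\le n$. For $|\alpha|\ge1$ use $\sqrt n\le|\alpha|/2+n/2|\alpha|$. The left side is then at most $b|\alpha|/2+|\alpha|^2(e^{b/2|\alpha|}-1)$. By convexity this is at most $|\alpha|(b/2+e^{b/2}-1)\le|\alpha|(e^b-1)$.

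Now introduce an auxiliary Hamiltonian, which does not depend on the profile:
\be
\mathcal E=\sum_{M,j}b_M\sqrt{n_{Mj}}\,,\qquad e^{2b_M}=1+x_M^{3/2}\,,\qquad x_M=M/\sqrt{\gamma N}\,.
\ee
By (\ref{l1}) and (\ref{poisson}), every allowed coherent state has
\be
\log\langle e^{\mathcal E}\rangle\le C\sqrt{\gamma N}\,\sum_M\frac{e^{b_M}-1}{x_M}\le C_0\sqrt{\gamma N}\,. \label{mgf}
\ee
The summand is at most $\min(x_M^{1/2},x_M^{-1/4})$, so the sum over powers of two is bounded by a numerical constant. Similarly, with $z(b)=\sum_{n\ge0}e^{-b\sqrt n}$,
\be
\log\tr e^{-2\mathcal E}=16\sqrt{\gamma N}\,\sum_Mx_M\log z(2b_M)\le C\sqrt{\gamma N}\,. \label{pf}
\ee
For $x_M\le1$ we have used $z(b)\le1+2/b^2$, which makes the summand $O(x_M\log(2/x_M))$. For $x_M\ge1$ we have $z(2b_M)-1\le Ce^{-2b_M}$, and the summand is $O(x_M^{-1/2})$.

Let $\tilde\Pi$ project onto $\mathcal E\le C_0\sqrt{\gamma N}+\nu$, with $\nu>0$. By (\ref{mgf}), each allowed state has probability at most $e^{-\nu}$ of lying outside its range. Its rank is at most $e^{2C_0\sqrt{\gamma N}+2\nu}\tr e^{-2\mathcal E}$. Finally, let $\Pi_\nu$ project onto the range of $\mathsf V^\dagger\tilde\Pi$ in the physical Fock space. This range contains $\mathsf V^\dagger\tilde\Pi\mathsf V|X\rangle$, which is within $e^{-\nu/2}$ of $|X\rangle$. Therefore
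\be
\langle X|\Pi_\nu|X\rangle\ge1-e^{-\nu}\,,\qquad \log\operatorname{rank}\Pi_\nu\le C\sqrt{\gamma N}+2\nu\,. \label{upper}
\ee
Taking $\nu=\log2$ completes the upper bound in (\ref{main}). The same projector works for all $J$ at once. Taking $\nu=\sqrt{\gamma N}$ makes the error exponentially small at the cost of a change in $C$.\footnote{One may prefer coherent states projected onto $\hat N=N$; the two choices are compared in Ref.~\cite{DL}. Projecting the range of $\Pi_\nu$ as well, the upper bound carries over to all profiles for which $\hat N=N$ has probability at least $2e^{-\nu}$.}

\subsection{Fuzz on the inside}\label{sec:lower}

To attain the bound we put the angular momentum in a slowly varying transverse curve, and the entropy in small internal oscillations. The latter are economical because they enter the metric only at second order.

For the transverse curve, which we call the seed, take
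\be
F=a\,(\cos\sigma,\ \cos\vartheta\sin\sigma,\ \sin\vartheta\sin2\sigma,\ \sin\vartheta\sin3\sigma)\,,\qquad 0\le\vartheta\le\pi/2\,. \label{seed}
\ee
The first component determines $\sigma$ up to sign, and the others distinguish $\sigma$ from $-\sigma$ unless $\sin\sigma=0$. Also $F'\ne0$. So this is a compact family of embedded analytic curves.

For the internal part, fix an integer $M$ and an amplitude $\eta\le1$. The Fej\'er kernel $\phi(\theta)=M^{-1}\sum_{|n|<M}(1-|n|/M)e^{in\theta}$ is non-negative, and its $M$ translates by multiples of $2\pi/M$ sum to one. For each choice of signs $e_1,\dots,e_M$, set
\be
f(z)=\eta\,z^M\sum_{j=1}^Me_j\,\phi(\sigma-2\pi j/M)\,,\qquad z=e^{i\sigma}\,.
\ee
This is a polynomial containing the powers $z,\dots,z^{2M-1}$, and $|f|\le\eta$ on the circle. In terms of $\hat e_n=M^{-1}\sum_je_je^{-2\pi inj/M}$,
\be
\overline{|f|^2}=\eta^2\sum_{n=0}^{M-1}\Big[\Big(1-\frac nM\Big)^2+\Big(\frac nM\Big)^2\Big]|\hat e_n|^2\ \ge\ \frac{\eta^2}{2M}\sum_je_j^2\,, \label{fejer}
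\ee
and this holds for arbitrary real $e_j$. Identify the internal $\mathbb R^4$ with $\mathbb C^2$ and take
\be
G'=a\,w(z)\,,\qquad w(z)=\Big(f(z),\ z\sqrt{\eta^2-\overline{|f|^2}}\,\Big)\,. \label{w}
\ee
The second component makes $\overline{|w|^2}=\eta^2$, so all $2^M$ profiles have the same charges,
\be
\mu^2N=a^2(1+6\sin^2\vartheta+\eta^2)\,,\qquad \mu^2J=a^2\cos\vartheta\,.
\ee
The other components of the angular momentum vanish. As $\vartheta$ varies, $J/N$ covers $[0,(1+\eta^2)^{-1}]$. This includes the desired value $1-\epsilon$ whenever $\eta^2\le\epsilon$. Note that $a^2\ge\mu^2N/8$.

In Appendix~\ref{app} we show that in the decoupling limit, for $\eta$ and $1/M$ smaller than a numerical constant, these solutions have curvature everywhere at most
\be
\frac{C_1}{Ra}\,(1+\eta M)\,. \label{curv}
\ee
Choose $M=\lfloor\eta a/\mu\rfloor$ and $\eta^2=c_1\min(\epsilon,\gamma)$, with $c_1$ a small constant. Multiplied by $g_6=R\mu$, the bound (\ref{curv}) is at most $C_1(\sqrt{8/N}+c_1\gamma)$. This is less than $\gamma$ once $\gamma\ge C/\sqrt N$, so all $2^M$ solutions are allowed.

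It remains to see that they are distinct as quantum states. Suppose two strings of signs differ in $d$ places. Applying (\ref{fejer}) to the difference, and using $m<2M$,
\be
\sum_m|\Delta\alpha_m|^2\ \ge\ \frac{a^2}{2M\mu^2}\,\overline{|\Delta f|^2}\ \ge\ \Big(\frac{\eta a}{\mu M}\Big)^2d\ \ge\ d\,.
\ee
The squared overlap of the coherent states is thus at most $e^{-d}$. Their equal mixture $\varrho$ has $\tr\varrho^2\le[(1+e^{-1})/2]^M\le e^{-M/3}$. Any projector obeying (\ref{def}) has $\frac14\le(\tr\Pi\varrho)^2\le\tr\Pi\,\tr\varrho^2$, and so
\be
S(J,\K)\ge M/3-\log4\,.
\ee
Since $M\ge\eta\sqrt{N/8}-1$, this is the lower bound in (\ref{main}). If $M$ is too small for (\ref{curv}) to apply, that bound is trivial because of the additive constant.

\subsection{Consequences}

Set $\K=1$, the string scale. At the attractor volume $V=N_1/N_5$, and for any $J$ with $\epsilon\gtrsim g_6$, the weakly curved geometries have entropy
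\be
S\sim\sqrt{g_6N}=g^{1/2}N_1^{1/4}N_5^{3/4}\,.
\ee
At $J=0$ this is a fraction of order $\sqrt{g_6}$ of the total. More generally the fraction is the Planck length divided by the smallest allowed radius of curvature. To obtain a fraction of order one, we must admit Planckian curvature.

The classical limit takes $g\to0$ at fixed $Q_1,Q_5,V$. Since $g_6=\sqrt{Q_1Q_5/N}$, at fixed $\epsilon>0$ we find
\be
S\sim(\ell_{\rm AdS}^2\K)^{1/2}N^{1/4}\,,\qquad \ell_{\rm AdS}^2=\sqrt{Q_1Q_5}\,.
\ee
Any fixed bound on the curvature, however generous, changes the power of $N$.

Finally, consider a Haar-random state with charges $N,J$. By (\ref{upper}) with $\nu=\sqrt{\gamma N}$, its mean probability to lie in the range of $\Pi_\nu$ is at most $\exp(C\sqrt{\gamma N}-S_{\rm micro})$, where $S_{\rm micro}\simeq2\pi\sqrt{2\epsilon N}$. Typical states are therefore almost orthogonal to all weakly curved geometries whenever $\epsilon\gg g_6$. This extends the $J=0$ conclusion of Ref.~\cite{CMPP} to every angular momentum outside the window identified there.

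\section{The typical ring}\label{sec:ring}

Inside that window, $\epsilon\ll g_6$, Eq.~(\ref{main}) says that weakly curved geometries carry a finite fraction of the entropy. They need not be typical, because typical states also have transverse fuzz. We now compute its effect. Unlike the preceding results, this is a leading order calculation in $\epsilon$. We take the decoupling limit, set $Q_1=Q_5$, and let $N$ be large at fixed $\epsilon\ll1$.

A typical profile is a circle of radius $a\approx\mu\sqrt N$ carrying thermal fluctuations~\cite{IS,BKS}. The thermal state is a Gaussian mixture of coherent states (see for example Ref.~\cite{DL}). For each polarization,
\be
\langle|\alpha_m|^2\rangle=\frac1{e^{\beta m}-1}\,,\qquad \frac{2\pi^2}{\beta^2}=\epsilon N\,,
\ee
where the second relation includes the fermions. The fluctuations have slope of order $\sqrt\epsilon$ and wavelength much less than $a$, so we may linearize about a straight line along an axis $z$. With $x_\perp=\rho^2/2R$ and $\rho=|Y|$, the unperturbed metric is the plane wave
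\be
ds_6^2=-2\,dt\,dz-\frac{\rho^2}{R^2}\,dt^2+|dY|^2\,. \label{pp}
\ee

Longitudinal and internal fluctuations change only $U(s)$. Since $U\cdot\delta U=0$, they drop out of the metric at first order. A normal displacement $\vec\xi(z)$ of wave number $q>0$ gives $A_z=H$ and
\be
\delta H=\frac{R(1+qx_\perp)}{2x_\perp^2}\,e^{-qx_\perp}\,\hat x\cdot\vec\xi\,,\qquad \vec A_\perp=\frac R{2x_\perp}\,e^{-qx_\perp}\,\partial_z\vec\xi\,.
\ee
The metric perturbation then has $\delta g_{zz}=0$ and
\be
\delta g_{\rho\rho}=\Big(\frac1{x_\perp}+q\Big)e^{-qx_\perp}\,\hat x\cdot\vec\xi\,,\qquad \delta g_{z\rho}=-\frac R\rho\,e^{-qx_\perp}\,\hat x\cdot\partial_z\vec\xi\,.
\ee
In (\ref{pp}) the vector $\partial_z$ is covariantly constant and the radial lines are geodesics, so
\be
\delta R_{z\rho z\rho}=\partial_z\partial_\rho\,\delta g_{z\rho}-\tfrac12\partial_z^2\,\delta g_{\rho\rho}=\frac q2\,e^{-qx_\perp}\,\hat x\cdot\partial_z^2\vec\xi\,.
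\ee
The terms in $1/x_\perp$ cancel, as smoothness requires. This component is gauge invariant, because the background Riemann tensor has two factors of $dt$ and its Lie derivative retains at least one.

On the core we thus have $T_{ab}n^an^b=\frac12\,\hat x\cdot\vec\Theta$, where $\vec\Theta=|\partial_z|\partial_z^2\vec\xi$ and $\hat x$ is the Hopf image of $n$. The eigenvalues of $T$ are $\pm\frac12|\vec\Theta|$, each twice. In (\ref{mix}), $T$ and $P$ are of first order while the entry $R^{-2}$ is of zeroth order. The eigenvalues $\lambda$ of $\Rop_{\rm mix}$ therefore scale as the \emph{square root} of the amplitude,
\be
\lambda^2\simeq\pm\frac{|\vec\Theta|}{2R^2}\,.
\ee
Summing over the three normal polarizations, with $q=m/a$,
\be
\langle|\vec\Theta|^2\rangle=\frac{3\mu^2}{a^6}\sum_m\frac{m^5}{e^{\beta m}-1}\simeq\frac{3\mu^2}{a^6}\,\frac{8\pi^6}{63\beta^6}=\frac{\epsilon^3}{21\mu^4}\,,
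\ee
and so
\be
\langle\lambda^4\rangle\simeq\frac{\epsilon^3}{84\,g_6^4}\,. \label{typical}
\ee
Since $\vec\Theta$ is Gaussian, this sets the curvature at a generic point of the ring.

Typical states can thus be weakly curved only for $\epsilon\ll g_6^{4/3}$. The estimate $\epsilon\ll g_6$ of Ref.~\cite{CMPP} was based on the Kretschmann scalar of the naive geometry. That invariant would miss the effect even in the actual fuzzball, because the values of $\lambda^2$ cancel in pairs. The first trace to detect it is $\tr\Rop^4\simeq8\lambda^4$.

\section{Discussion}\label{sec:disc}

We have determined, up to constant factors, how many two-charge states are described by smooth geometries of bounded curvature. In this count $J=0$ is not special: the entropy has the same order for all $J$ until $\epsilon\sim\gamma$, where it meets the microscopic entropy. We have not found the numerical coefficient, which presumably depends on $J/N$ and on exactly how the curvature is measured.

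Small curvature is the criterion used in Ref.~\cite{CMPP}, but it is not the same as the validity of supergravity. One might also require that derivatives of the curvature and of the scalars be small. This can only reduce the count, so our upper bound would stand while the lower bound might not. In the other direction, supersymmetry might suppress the $\alpha'$ corrections to some strongly curved solutions, including those of \S~\ref{sec:ring}. We have not examined this.

Our count concerns the smooth bosonic solutions (\ref{metric}). It places no limit on descriptions with explicit sources in other duality frames~\cite{CMPP,MZ}. It does show that at weak coupling, and away from maximal $J$, nearly all of the entropy requires some description other than a weakly curved D1-D5 geometry.

It would be interesting to repeat the analysis with three charges. Superstrata already have parametrically less entropy than the black hole~\cite{MayShi}, before any condition on the curvature is imposed. The argument of \S~\ref{sec:core} relied on the fixed surface of $\partial_y$, which is not a symmetry of those solutions, so a substitute for it would be needed.

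\appendix

\section{Fuzzy seeds}\label{app}

Here we prove (\ref{curv}). In the decoupling limit, rescaling $x$ by $a$ and $t$ by $R$ extracts an overall factor $Ra$ from the metric, so we set $R=a=1$. All constants are uniform in $\vartheta$ by compactness. The only properties of $w$ that we use are that it is a polynomial of degree less than $2M$, and that $|w|\le2\eta$ on the unit circle.

Write $I[f]=\oint\frac{d\sigma}{2\pi}\,f/|x-F|^2$, and let a subscript 0 refer to the seed solution with $w=0$. Then
\be
H^2=H_0^2+I[1]\,\mathcal V\,,\qquad \mathcal V=I[|w|^2]-\frac{|I[w]|^2}{I[1]}\ge0\,.
\ee
The forms $A$ and $B$ do not depend on $w$, so the metric is exactly
\be
ds_6^2=\Big(1+\frac{\mathcal D}{H_0}\Big)^{-1/2}\left[ds_0^2+\mathcal D\,dx_4^2\right],\qquad \mathcal D=\frac{I[1]}{H_0}\,\mathcal V\,. \label{exact}
\ee
Here $1/H_0$, the scalar $I[1]/H_0$ and its inverse, and the $x^i$ are smooth functions on the seed geometry.

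\paragraph{Away from the core.} Fix a small constant $\delta_0$. At distances greater than $\delta_0$ from the curve, $H$ is comparable to $(1+|x|)^{-2}$. The $n$th derivatives of $H$ and $A$ are $O((1+|x|)^{-2-n})$, uniformly in $w$. In the orthonormal frame of (\ref{metric}), the connection is built from $H^{-3/2}\partial H$ and $H^{-3/2}dA$, and a frame derivative is $H^{-1/2}\partial$. All components of the curvature are therefore $O(1)$.

\paragraph{Zooming in.} Now take a point with $x_\perp<\delta_0$ and $s=s_0$, and let the constant $\delta$ be the value of $x_\perp+1/M$ there. Rescale as in a Penrose limit~\cite{Penrose},
\be
Y=\sqrt\delta\,\hat Y\,,\qquad s=s_0+\delta\,\hat s\,, \label{zoom}
\ee
so that the point has $|\hat Y|^2\le2$. In estimates of the metric and of $\mathcal V$, an $O(\cdot)$ will include the first two hatted derivatives at this point.

Smoothness, the symmetry $Y\to-Y$, and (\ref{lflat}) give for the seed
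\begin{align}
g_{tt}&=-|Y|^2+O(Y^4)\,,& g_{ts}&=-1+O(Y^2)\,,& g_{ta}&=O(Y^3)\,,\nonumber\\
g_{ab}&=\delta_{ab}+O(Y^2)\,,& g_{sa}&=O(Y)\,,& g_{ss}&=O(1)\,.
\end{align}
Hence
\be
ds_0^2/\delta=-2\,dt\,d\hat s-|\hat Y|^2dt^2+|d\hat Y|^2+O(\delta)\,, \label{seedpp}
\ee
which is bounded and uniformly nondegenerate. Also $1/H_0=O(\delta)$, and the hatted derivatives of $x^i$ are $O(\delta)$. We claim that
\be
\mathcal V=O(\eta^2/\delta)\,. \label{claim}
\ee

For $x_\perp\ge1/M$ we have $\delta\le2x_\perp$. Differentiating under the integral gives $|\partial_x^nI[f]|\le Cx_\perp^{-n}I[1]\sup|f|$ for $n\le2$, and $I[1]$ is comparable to $1/x_\perp$. This proves (\ref{claim}) in this case.

For $x_\perp<1/M$ we have $\delta\le2/M$, and must make the cancellation of the singularity explicit. Near the closest point of the curve, $|x-F(\sigma)|^2=x_\perp^2+\tau(\sigma,x)^2$, with $\tau$ analytic and $\partial_\sigma\tau>0$. There are thus two complex zeros $\sigma_\pm$, at $\tau=\pm ix_\perp$. There are no others in a fixed strip around the real axis, because the curve is embedded. The point $\zeta=e^{i\sigma_+}$ lies in the closed unit disk. It is analytic in $x$ and $x_\perp$, so it is smooth in $(s,Y)$ with hatted derivatives $O(\delta)$. On $|z|=1$ we can then write
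\be
\frac1{|x-F|^2}=\frac{\Psi(z)}{(z-\zeta)(z^{-1}-\bar\zeta)}\,,
\ee
where $\Psi$ is holomorphic in a fixed annulus around the unit circle and smooth in $(s,Y)$.

Subtracting the constant $w(\zeta)$ from $w$ does not change $\mathcal V$. In terms of the polynomial $D(z,\zeta)=[w(z)-w(\zeta)]/(z-\zeta)$,
\be
\mathcal V=\oint\frac{d\sigma}{2\pi}\,\Psi\,|D|^2-\frac1{I[1]}\left|\oint\frac{dz}{2\pi i}\,\frac{\Psi\,D}{1-\bar\zeta z}\right|^2. \label{V}
\ee
The maximum principle, applied to $w(z)$ and to $z^{2M}w(1/z)$, gives $|w|\le C\eta$ for $|z|\le1+1/M$. By Cauchy's estimate, each derivative of $w$ in the unit disk costs a factor of $M$. For $|z|,|\zeta|\le1$ and $n\le2$ it follows that
\be
|\partial_\zeta^nD|\le\frac{C\eta M^{n+1}}{1+M|z-\zeta|}\,.
\ee
(Use the product rule when $M|z-\zeta|\ge1$, and otherwise write $D$ as the average of $dw/dz$ between $\zeta$ and $z$.) Since $\delta M\le2$, hatted derivatives do not worsen the bound on $D$. The first term of (\ref{V}) is therefore $O(\eta^2M)$. In the second, move the contour inward to a fixed smaller circle in the annulus. There $|z-\zeta|$ and $|1-\bar\zeta z|$ are bounded below, so the term is $O(\eta^2)$. This completes the proof of (\ref{claim}).

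\paragraph{Zooming out.} From (\ref{exact}) and (\ref{claim}),
\be
ds_6^2/\delta=ds_0^2/\delta+O(\eta^2)\,.
\ee
For small $\eta$, the components $R^{\mu\nu}{}_{\rho\sigma}$ of these two rescaled metrics in hatted coordinates then differ by $O(\eta^2)$.

Assign boost weight $+1$ to a lower $s$ or upper $t$ index, and $-1$ to a lower $t$ or upper $s$ index. By antisymmetry, a component of the Riemann tensor has weight $|p|\le2$. The seed curvature is bounded in the coordinates $(t,s,Y)$. By (\ref{zoom}), a component of weight $p$ for $ds_0^2/\delta$ is $O(\delta^{1+p/2})$.

Let $\Delta=\max(\delta,\eta)<1$, and rescale $t$ and $\hat s$ by reciprocal factors so that weight $p$ is multiplied by $\Delta^{-p/2}$. This leaves the eigenvalues unchanged. Every component is now at most
\be
C\delta\,(\delta/\Delta)^{p/2}+C\eta^2\Delta^{-p/2}\le C\Delta\,.
\ee
The eigenvalues for $ds_6^2/\delta$ are thus $O(\Delta)$. Those for $ds_6^2$ are at most $C\Delta/\delta\le C(1+\eta M)$, since $\delta\ge1/M$. Restoring the factor $Ra$ gives (\ref{curv}).

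\end{document}
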